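\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Exact Bayesian Incentive Compatibility with Multiplicative Loss\\ via Online Assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bei and Huang \cite{BH} showed that, for independent priors with finite support, every allocation algorithm can be made Bayesian incentive compatible (BIC) at no cost in welfare, provided its interim values are known exactly. With only black-box access, their reduction and its successors lose an additive term proportional to the largest possible value, unless further assumptions are made. We remove this term. For $n$ agents with $\ell$ possible valuations each, we give an exactly BIC and ex post individually rational mechanism that keeps a $1-\epsilon$ fraction of the welfare of any algorithm. It never makes more than $\mathrm{poly}(n,\ell)/\epsilon$ calls, whatever the sizes of the values and probabilities. We also show that the exponent of $1/\epsilon$ is optimal, and that a reduction with no loss needs $2^{\Omega(n)}$ calls.
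\end{abstract}

\section{Introduction}

This paper studies how much welfare must be given up when an allocation algorithm is turned into a truthful mechanism in the multi-parameter Bayesian setting.

Consider a cloud provider that assigns machines to customers with a heuristic. The provider knows the distribution of each customer's valuation and can run the heuristic on any input, but cannot analyze it. Much of the expected welfare may come from allocations so rare that no simulation of reasonable length produces one. The provider would still like a truthful mechanism that keeps nearly all of this welfare.

The main theorem of Bei and Huang \cite{BH} says that if the interim values of an algorithm $\A$ are known exactly, then there is a Bayesian incentive compatible (BIC) and individually rational (IR) mechanism whose welfare is at least the welfare $SW^\A$ of the algorithm. When these values are estimated by sampling, the mechanism is only approximately BIC and it loses welfare. The loss is a small fraction of $SW^\A$ only under an extra hypothesis: a polynomial bound on $v_{max}/SW^\A$, where $v_{max}$ is the largest value, or on the ratio of standard deviation to mean of the sampled values. Dughmi, Hartline, Kleinberg and Niazadeh \cite{DHKN} obtained exact BIC in expected polynomial time, but their loss is still $\epsilon v_{max}$ per agent. This leaves the following question.
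\begin{quote}
{\em How close to $SW^\A$ can an exactly BIC mechanism come, with only black-box access to $\A$ and no assumption on the sizes of the values?}
\end{quote}

\paragraph{Our results and technique.}
Our main result (Theorem~\ref{thm:main}) is a reduction that is exactly BIC, is ex post IR, never pays an agent, and has welfare at least $(1-\epsilon)SW^\A$. In fact, each agent keeps a $1-\epsilon$ fraction of its own expected value. With $n$ agents and supports of size $\ell$, every execution makes $O(n^3\ell^6\log\ell/\epsilon)$ calls to $\A$. The algorithm, the feasibility constraint, the non-negative values and the prior probabilities are all arbitrary.

The remaining loss cannot be removed (Theorem~\ref{thm:lower}). A reduction that always achieves $SW^\A$ needs $2^{\Omega(n)}$ calls in expectation. One that achieves $(1-\epsilon)SW^\A$ needs $\Omega(1/\epsilon)$ calls in the worst case and $(1/\epsilon)^{1-o(1)}$ calls in expectation, already for $\ell=2$ and $n=O(\log^2(1/\epsilon))$. Hence no bound $\mathrm{poly}(n,\ell)/\epsilon^c$ with $c<1$ is possible. We make no claim that our exponents of $n$ and $\ell$ are optimal.

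The reduction never estimates the interim values. It hides the real run of $\A$ in a sequence of simulated runs, and chooses a fractional assignment for each run by online learning. The remaining gain from misreporting $v$ as $v'$ is small relative to the spread of $v-v'$ over the samples. A menu built from samples gives a strict incentive proportional to the same spread, so offering it with small probability restores exact BIC at every scale of values.

\paragraph{Related work.}
Hartline and Lucier \cite{HL} gave the first Bayesian reduction, for single-parameter agents. Their multiplicative guarantee is fully polynomial for downward-closed problems, and otherwise takes time that grows polynomially with $v_{max}/SW^\A$. They remarked that some loss seems necessary in the black-box model, which Theorem~\ref{thm:lower} confirms. Independently of \cite{BH}, Hartline, Kleinberg and Malekian \cite{HKM} treated multi-parameter agents, with additive loss and with exact BIC for discrete types. The reduction of \cite{DHKN} uses Bernoulli factories. It also covers continuous type spaces and priors given by samples, which ours does not. Cai et al.\ \cite{COVZ} and Conitzer et al.\ \cite{CFPS} turn approximately BIC mechanisms into BIC ones with small additive loss in revenue. The latter transformation preserves welfare, but it needs the interim values.

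On the negative side, Gergatsouli, Lucier and Tzamos \cite{GLT} showed that exponentially many calls can be necessary when the supports are exponentially large. Lower bounds for dominant-strategy reductions are due to Chawla, Immorlica and Lucier \cite{CIL} and to Banihashem, Hajiaghayi and Lucier \cite{BHL}. As in these papers, our lower bounds hide a random set inside the algorithm. Ours apply to BIC mechanisms for agents with two valuations.

Several of our ingredients are known. Replacing reports in a way that preserves the prior comes from \cite{HL,BH,HKM}, and charging a fraction of the realized value comes from \cite{BH}. Placing the real input at a random position among samples appears in \cite{HKM,DX}. Mixing in a strictly truthful mechanism appears in \cite{HL,NST}. Our online procedure is a form of Blackwell approachability \cite{Bla} with implicit updates \cite{KB}, and its Markov chain is in the spirit of algorithms for internal regret \cite{HM,BM}.

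\section{Preliminaries}

\subsection{Notations.}

We write $[n]=\{1,\dots,n\}$. Subscripts refer to agents and rounds, and superscripts to entries of arrays. For a vector, $\|\cdot\|$ is the maximum norm. For a matrix, $\|K\|=\max_s\sum_t|K^{st}|$.

A {\em closed walk} $C=(s_1,\dots,s_m)$ on $[\ell]$ has arcs $(s_1,s_2),\dots,(s_m,s_1)$, and loops are allowed. It is a {\em cycle} if no vertex is repeated. For an array $\{a^{sr}\}$, we let $a^C$ be the sum of $a^{sr}$ over the arcs of $C$, counted with multiplicity.

\subsection{Model and definitions.}

We use the model of \cite{BH}. Agent $i\in[n]$ receives a service $S_i$ from a finite set $I_i$, and the allocation $\bm S$ must lie in a set $\bm J\subseteq I_1\times\dots\times I_n$. The valuation of agent $i$ is drawn independently from a known prior $F_i$. It equals $v_i^s:I_i\to\mathbb R_{\ge0}$ with probability $f_i(s)>0$, for $s\in[\ell]$, where $\ell\ge2$. (A smaller support is padded by splitting a valuation into identical copies.) We call $s$ the agent's {\em type}. Utility is value minus price.

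An {\em algorithm} maps a profile of valuations to a possibly random allocation in $\bm J$. A {\em mechanism} maps reported types to an allocation and prices. We write $SW^\A$ and $SW^\M$ for the expected total value under truthful inputs.

\paragraph{Black-box access.}
A reduction can evaluate the valuations, but it learns about $\A$ and $\bm J$ only by calling $\A$. We count all calls, including those made for pre-computation and for prices. For running time, values and probabilities are rational, and a call to $\A$ or a draw from an explicit rational distribution counts as one step.

\paragraph{Solution concepts.}
A mechanism is {\em BIC} if, when the other agents are truthful, every type of every agent maximizes its expected utility by reporting truthfully. It is {\em IR} if a truthful agent has non-negative utility in every realization.

\section{Cycles and fractional assignments}

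In this section we fix an agent $i$ and drop the subscript from $f_i$. We first express its incentives in terms of cycles, and then construct assignments that balance incentives against welfare.

\subsection{Samples and assignments.}

To draw a {\em sample} for agent $i$, draw $\bm v_{-i}$ once from the prior, and independently run $\bm S^t\sim\A(v_i^t,\bm v_{-i})$ for each $t\in[\ell]$. This takes $\ell$ calls. We denote a sample by its value matrix $W^{st}=v_i^s(S_i^t)$. The expectation of $W$ is the value matrix of the induced assignment problem of \cite{BH}.

\begin{definition}
An {\em assignment} is a row-stochastic $\ell\times\ell$ matrix $K$ with $\sum_s f(s)K^{st}=f(t)$ for all $t$.
\end{definition}

Equivalently, $f(s)K^{st}$ is a market-clearing allocation in the sense of \cite{BH}. Replacing report $s$ by $t$ with probability $K^{st}$ preserves the prior. For a non-negative matrix $W$, define
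\begin{align*}
G^{sr}(W,K)&=\sum_t(W^{st}-W^{rt})K^{rt}, &
d^{sr}(W)&=\max_t(W^{st}-W^{rt})-\min_t(W^{st}-W^{rt}),\\
G^0(W,K)&=\sum_sf(s)\Big(W^{ss}-\sum_tW^{st}K^{st}\Big), &
d^0(W)&=\sum_sf(s)\max_tW^{st}.
\end{align*}
Here $G^0$ is the welfare that $K$ loses against the identity, and $G^C>0$ means that the cycle $C$ violates Rochet's cycle monotonicity condition \cite{Roc}. The array $\{d^{sr}(W)\}$ is a pseudo-metric on types.

\begin{lemma}\label{lem:bounds}
Let $e$ be $0$ or a closed walk. For all assignments $K$ and $K'$,
$$|G^e(W,K)|\le d^e(W),\qquad |G^e(W,K)-G^e(W,K')|\le d^e(W)\,\|K-K'\|.$$
\end{lemma}

\begin{proof}
For $e=0$ this follows from $W\ge0$. For a closed walk, subtract $W^{s1}$ from every entry of row $s$, for each $s$. The changes to $G^e$ telescope to zero, and $d^e$ is unchanged. Afterwards $|W^{st}-W^{rt}|\le d^{sr}(W)$ for all $t$, so both bounds hold arc by arc.
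\end{proof}

\subsection{Prices from approximate cycle monotonicity.}

The next lemma is a variant of Rochet's construction. Think of $w^{sr}$ as the value of type $s$ for reporting $r$, and of $u^s$ as the utility of a truthful type $s$. Doubling the tolerance is what keeps the price $w^{ss}-u^s$ non-negative.

\begin{lemma}\label{lem:prices}
Let $w$ be a non-negative matrix and $\Delta$ a pseudo-metric on $[\ell]$. Suppose that $\sum_{(s,r)\in C}(w^{sr}-w^{rr})\le\Delta^C$ for every cycle $C$. Then we can compute in polynomial time a vector $u$ such that, for all $s$ and $r$,
$$0\le u^s\le w^{ss},\qquad w^{sr}-w^{rr}+u^r\le u^s+2\Delta^{sr}.$$
\end{lemma}

\begin{proof}
Closed walks decompose into cycles, so the hypothesis holds for them too. Give arc $(s,r)$ the length $w^{sr}-w^{rr}-2\Delta^{sr}$. No closed walk has positive length. Let $u^s$ be the largest length of a possibly empty walk starting at $s$. Then $u^s\ge0$ and the last inequality holds.

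Take a longest walk from $s$. Let $r$ be its endpoint and $D$ the sum of $\Delta$ along it, so that $\Delta^{rs}\le D$. Closing the walk with the arc $(r,s)$ gives
$$(u^s+2D)+w^{rs}-w^{ss}\le D+\Delta^{rs}\le2D.$$
Hence $u^s\le w^{ss}-w^{rs}\le w^{ss}$.
\end{proof}

\subsection{Assignments from circulations.}

Let $\phi^0>0$, and let $\{\phi^{sr}\}$ be a non-negative {\em circulation}, meaning that $\sum_r\phi^{sr}=\sum_r\phi^{rs}$ for all $s$. Consider a random walk on types. At $s$ it stops with probability proportional to $\phi^0f(s)$, and moves to $r$ with probability proportional to $\phi^{sr}$. Let $K_\phi^{st}$ be the probability that the walk started at $s$ stops at $t$.

\begin{lemma}\label{lem:walk}
The matrix $K_\phi$ is an assignment, and for every $W$,
\begin{equation}\label{eq:balance}
\phi^0G^0(W,K_\phi)+\sum_{s,r}\phi^{sr}G^{sr}(W,K_\phi)=0.
\end{equation}
If $\phi^0$ and all $\phi^{sr}$ are multiplied by factors in $[e^{-\delta},e^\delta]$, then each entry of $K_\phi$ is multiplied by a factor in $[e^{-2\ell\delta},e^{2\ell\delta}]$.
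\end{lemma}

\begin{proof}
The walk stops almost surely, so $K=K_\phi$ is row-stochastic. Conditioning on the first step and using the circulation property, we get
\begin{equation}\label{eq:step}
\phi^0f(s)\big(K^{st}-\mathbf 1[s=t]\big)=\sum_r\phi^{sr}K^{rt}-\sum_r\phi^{rs}K^{st}.
\end{equation}
Summed over $s$, the right side vanishes, so $K$ is an assignment. Multiplying \eqref{eq:step} by $W^{st}$ and summing over $s$ and $t$ gives \eqref{eq:balance}.

The last claim is a known type of perturbation bound \cite{OC}, and we include a proof. Change the weights at one state $s$ at a time; the walk is defined even when $\phi$ is not a circulation. Let $\alpha_j$ be the weights of the options at $s$. After option $j$, let $c_j$ be the probability of stopping without returning to $s$, and let $a_j$ be the probability of doing so at $t$. These numbers do not depend on $\alpha$, and $K^{st}=\sum_j\alpha_ja_j/\sum_j\alpha_jc_j$. For $r\ne s$ we have $K^{rt}=a+a'K^{st}$, where $a,a'\ge0$ do not depend on $\alpha$. So each of the $\ell$ states contributes a factor in $[e^{-2\delta},e^{2\delta}]$.
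\end{proof}

\section{Reduction for social welfare}

\subsection{Main ideas.}

The first idea is to make the real run of $\A$ one of $N$ samples $W_1,\dots,W_N$, at a uniformly random position. If sample $k$ is handled with assignment $K_k$, then the agent's incentives depend exactly on the averages of $G^C(W_k,K_k)$. We can make these averages of order $1/N$, rather than $1/\sqrt N$, by letting $K_k$ depend slightly on $W_k$ itself. For $\epsilon\in(0,1)$, set
$$\eta=\frac1{16n\ell^2},\qquad L=\frac{(\ell+2)\ln\ell}{\eta},\qquad N=\left\lceil\frac{8n\ell^2L}{\epsilon}\right\rceil.$$
Given a number $b^0\ge0$ and a pseudo-metric $\{b^{sr}\}$, call $W$ {\em tame} if $d^0(W)\le b^0$ and $d^{sr}(W)\le b^{sr}$ for all $s,r$. Otherwise call it {\em wild}. We prove the following lemma in Section~\ref{sec:online}.

\begin{lemma}[Online Assignment Lemma]\label{lem:online}
There is a deterministic polynomial-time procedure that, given $f$ and $b$, reads non-negative matrices $W_1,\dots,W_N$ in order. It outputs an assignment $K_k^-$ just before reading $W_k$ and an assignment $K_k$ just after, such that:
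\begin{enumerate}
\item $K_k\ge(1-1/n)K_k^-$ entrywise, for every $k$.
\item For $e=0$ and for every cycle $e$,
$$\sum_{k=1}^NG^e(W_k,K_k)\le L\,b^e+\sum_{k:\,W_k\text{ wild}}d^e(W_k).$$
\end{enumerate}
\end{lemma}

The real sample of one agent depends on the replaced reports of the others, so the agents cannot all see their real samples before their reports are replaced. The second idea resolves this. By part 1, $K_k$ is a mixture of $K_k^-$, with weight $1-1/n$, and another assignment, with weight $1/n$. It is therefore enough that one random agent moves last.

The third idea is to take the bounds $b$ from pilot samples, and occasionally let one agent choose from a menu of pilot allocations. The errors in part 2 are proportional to $b$ in expectation, while the menus give strict incentives and welfare at least proportional to $b$. The size of $b$ thus cancels.

\subsection{Black-box reduction.}

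The mechanism $\M_\A$ is as follows. Let $r_i$ be the type reported by agent $i$.

\begin{enumerate}
\item {\bf (Pre-computation)} For each agent $i$, draw $N$ {\em pilot} samples. Let $b_i^0$ and $b_i^{sr}$ be the maxima of $d^0$ and $d^{sr}$ over them. With probability $\epsilon$ perform step 2 and stop. Otherwise perform steps 3 and 4.

\item {\bf (Menu)} Pick an agent $j$ uniformly, and pick one of the following menus by a fair coin. Implement the entry that maximizes the reported utility of $j$, and charge $j$ its price. The other agents pay nothing.
\begin{enumerate}
\item All allocations in the pilot samples of $j$, each at price $0$.
\item Pick an unordered pair of distinct types $\{s,r\}$ uniformly, and take a pilot sample of $j$ that attains $b_j^{sr}$. Offer two of its allocations, one maximizing and one minimizing $v_j^s(S_j)-v_j^r(S_j)$. The price of $\bm S$ is $(v_j^s(S_j)+v_j^r(S_j))/2-c$, where $c$ makes the smaller price $0$.
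\end{enumerate}

\item {\bf (Decoupling)} Let $T$ be a table that holds an independent run of $\A$ for each type profile. An entry is computed when first needed and is then remembered. Let $W_i[\bm t_{-i}]$ be the value matrix of agent $i$ for the allocations $T(1,\bm t_{-i}),\dots,T(\ell,\bm t_{-i})$.
\begin{enumerate}
\item For each $i$, draw $k_i\in[N]$ uniformly and draw fresh samples $W_{i,k}$ for $k\ne k_i$. Run the procedure of Lemma~\ref{lem:online} with $f_i$ and $b_i$ up to round $k_i$. Let $K_i^-$ be its output just before it reads the matrix of that round. Let $K_i[\bm t_{-i}]$ denote its next output if that matrix is $W_i[\bm t_{-i}]$.
\item Pick an agent $j$ uniformly. For each $i\ne j$, independently draw $t_i$ from row $r_i$ of $K_i^-$. Then draw $t_j$ from row $r_j$ of
$$Y_j[\bm t_{-j}]=nK_j[\bm t_{-j}]-(n-1)K_j^-.$$
\end{enumerate}

\item {\bf (Allocation)} Allocate $\bm S=T(\bm t)$. For each $i$, set $W_{i,k_i}=W_i[\bm t_{-i}]$ and run the procedure to the end. Dropping the subscript $i$, let
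$$w^{sr}=\frac1N\sum_{k,t}W_k^{st}K_k^{rt},\qquad
\Delta^e=\frac1N\Big(L\,b^e+\sum_{k:\,W_k\text{ wild}}d^e(W_k)\Big),$$
where $e$ is $0$ or a pair $sr$. Compute $u$ by Lemma~\ref{lem:prices}. With $r=r_i$, charge agent $i$ the price $(1-u^r/w^{rr})\,v_i^r(S_i)$, or $0$ if $w^{rr}=0$.
\end{enumerate}

These steps are well defined. By part 1 of Lemma~\ref{lem:online}, $Y_j[\bm t_{-j}]$ is non-negative, and it is an affine combination of assignments, so it is an assignment. The array $\{\Delta^{sr}\}$ is a pseudo-metric, and $w^{sr}-w^{rr}=\frac1N\sum_kG^{sr}(W_k,K_k)$. So part 2 gives the hypothesis of Lemma~\ref{lem:prices}.

\begin{theorem}\label{thm:main}
For every algorithm $\A$ and every $\epsilon\in(0,1)$:
\begin{enumerate}
\item $\M_\A$ is exactly BIC and IR, and its prices are non-negative.
\item The expected value of each agent under $\M_\A$ is at least $1-\epsilon$ times its expected value under $\A$. In particular, $SW^{\M_\A}\ge(1-\epsilon)SW^\A$.
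\item Every execution makes at most $2n\ell N=O(n^3\ell^6\log\ell/\epsilon)$ calls to $\A$, returns one of the answers, and takes time polynomial in the input size and $1/\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each agent needs $N$ pilot samples, $N-1$ fresh samples and $\ell$ entries of $T$. With Lemmas~\ref{lem:prices} and~\ref{lem:online}, this gives part 3.

\paragraph{Individual rationality.}
Each menu has non-negative prices and a free entry. In step 4 we have $0\le u^r\le w^{rr}$, so the price lies between $0$ and the reported value of the service received.

\paragraph{The view of one agent.}
Fix an agent $i$ who reports $r$, suppose the others are truthful, and suppose steps 3 and 4 are performed. Condition on all pilot samples, all positions, all fresh samples and the whole table $T$.

If $j=i$, then $\bm t_{-i}$ follows the prior, and $t_i$ is drawn from row $r$ of $Y_i[\bm t_{-i}]$. If $j\ne i$, then the report of $j$ is independent of $\bm t_{-j}$. Since $Y_j[\bm t_{-j}]$ is an assignment, $t_j$ follows the prior whatever $\bm t_{-j}$ is. In this case too $\bm t_{-i}$ follows the prior, and $t_i$ is drawn independently from row $r$ of $K_i^-$. Averaging over $j$, we find that $\bm t_{-i}$ follows the prior and that, given $\bm t_{-i}$, the law of $t_i$ is row $r$ of
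$$\Big(1-\frac1n\Big)K_i^-+\frac1nY_i[\bm t_{-i}]=K_i[\bm t_{-i}].$$

The law of $\bm t_{-i}$ does not depend on anything we conditioned on. Hence $W_i[\bm t_{-i}]$ is distributed as a sample, independently of $k_i$ and of the other samples of agent $i$. So, whatever $r$ is, the completed sequence $W_1,\dots,W_N$ consists of independent samples and is independent of the pilot samples and of $k_i$.

Now condition only on this sequence and on the pilot samples of $i$. They determine $K_1,\dots,K_N$, $w$, $\Delta$ and $u$. The position $k_i$ is still uniform. Given $k_i=k$, we have $t_i=t$ with probability $K_k^{rt}$, and then type $s$ has value $W_k^{st}$. Therefore the expected value of type $s$ is $w^{sr}$, and the expected price is $w^{rr}-u^r$.

\paragraph{Wild samples.}
Let $e$ be $0$ or a pair, and let $D^e=\E[b^e]$. Consider $W_k$ together with the $N$ pilot samples. Call one of these $N+1$ samples {\em extreme} if it is the unique maximizer of $d^0$ or of some $d^{sr}$. At most $\ell^2$ samples are extreme, and $W_k$ is wild exactly when it is extreme. Let $M$ be the maximum of $d^e$ over the $N+1$ samples. Deleting a random sample keeps the maximum with probability at least $N/(N+1)$, so $\E[M]/(N+1)\le D^e/N$. By symmetry,
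$$\E\big[d^e(W_k)\,\mathbf 1[W_k\text{ wild}]\big]\le\frac{\ell^2\,\E[M]}{N+1}\le\frac{\ell^2D^e}{N}.$$
Since $\ell^2\le L$, we obtain
\begin{equation}\label{eq:delta}
\E[\Delta^e]\le\frac{(L+\ell^2)D^e}{N}\le\frac{\epsilon D^e}{4n\ell^2}.
\end{equation}

\paragraph{Bayesian incentive compatibility.}
Suppose agent $i$ has type $s$ and reports $r\ne s$. In steps 3 and 4 its expected utility is $\E[w^{sr}-w^{rr}+u^r]$, against $\E[u^s]$ for the truthful report. By Lemma~\ref{lem:prices} and \eqref{eq:delta}, it gains at most $\epsilon D^{sr}/(2n\ell^2)$.

In step 2 the report of $i$ matters only if $j=i$. The menu does not depend on any report, so a lie never helps. Agent $i$ faces menu (b) for the pair $\{s,r\}$ with probability $\epsilon/(2n\binom\ell2)\ge\epsilon/(n\ell^2)$. There, the utilities of types $s$ and $r$ for an entry $\bm S$ are
$$c+\frac{v_i^s(S_i)-v_i^r(S_i)}2\qquad\text{and}\qquad c-\frac{v_i^s(S_i)-v_i^r(S_i)}2.$$
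So the lie costs type $s$ exactly $b^{sr}/2$. Its expected cost in step 2 is thus at least $\epsilon D^{sr}/(2n\ell^2)$, which is at least its gain.

\paragraph{Social welfare.}
Let $V_i$ be the expected value of agent $i$ under $\A$. For a sample $W$ we have $\E[\sum_sf(s)W^{ss}]=V_i$. By part 2 of Lemma~\ref{lem:online}, the expected value of the agent in steps 3 and 4 is
$$\E\Big[\sum_sf(s)w^{ss}\Big]=V_i-\E\Big[\frac1N\sum_kG^0(W_k,K_k)\Big]\ge V_i-\E[\Delta^0].$$
With probability $\epsilon/(2n)$ the agent faces menu (a), and then its value, averaged over its type, is at least $b^0$. All values are non-negative. By \eqref{eq:delta}, its expected value under $\M_\A$ is at least
\[(1-\epsilon)\Big(V_i-\frac{\epsilon D^0}{4n\ell^2}\Big)+\frac{\epsilon D^0}{2n}\ge(1-\epsilon)V_i.\qedhere\]
\end{proof}

\subsection{Computing the assignments online.}\label{sec:online}

\begin{proof}[Proof of Lemma~\ref{lem:online}]
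By Lemma~\ref{lem:bounds}, a wild round contributes at most $d^e(W_k)$ to the sum in part 2. It suffices to bound the sum over tame rounds by $Lb^e$. If $b^0=0$, then every tame matrix is zero and we always output the identity. Assume $b^0>0$.

\paragraph{Experts.}
We use exponential weights. There is one expert $0$ for welfare. For each positive value $\beta$ among the $b^{sr}$, and each closed walk $C=(s_1,\dots,s_\ell)$ whose arcs all satisfy $b^{sr}\le\beta$, there is an expert $(\beta,C)$. The number of experts is at most $1+\binom\ell2\ell^\ell\le\ell^{\ell+2}/2$. Define a vector $g(W,K)$, indexed by experts, by
$$g^0=\frac\eta{b^0}\,G^0(W,K),\qquad g^{\beta,C}=\frac\eta\beta\,G^C(W,K).$$
For tame $W$, Lemma~\ref{lem:bounds} gives
\begin{equation}\label{eq:g}
\|g(W,K)\|\le\eta\ell,\qquad\|g(W,K)-g(W,K')\|\le\eta\ell\,\|K-K'\|.
\end{equation}

Given a vector $X$ indexed by experts, let $\phi^0=(\eta/b^0)\exp(X^0)$. Form a circulation by sending $(\eta/\beta)\exp(X^{\beta,C})$ units around $C$ for each expert $(\beta,C)$. Let $K(X)=K_\phi$. Lemma~\ref{lem:walk} gives
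\begin{equation}\label{eq:K}
\sum_a\exp(X^a)\,g^a(W,K(X))=0,\qquad K(X')\ge e^{-2\ell\|X-X'\|}K(X),
\end{equation}
where $a$ ranges over the experts. Since the rows are probability vectors, the second relation implies $\|K(X)-K(X')\|\le4\ell\|X-X'\|$.

\paragraph{The procedure.}
Start from $X_0=0$. In round $k$, first output $K_k^-=K(Z_k^-)$ for a point $Z_k^-$ with $\|Z_k^--X_{k-1}\|\le1/N$. If $W_k$ is wild, set $K_k=K_k^-$ and $X_k=X_{k-1}$. If it is tame, consider the map
$$\Psi(Z)=X_{k-1}+g(W_k,K(Z)).$$
Its Lipschitz constant is at most $4\ell^2\eta\le1/4$. By iterating it, find $Z_k$ with $\|Z_k-\Psi(Z_k)\|\le1/N$. Set $K_k=K(Z_k)$ and $X_k=\Psi(Z_k)$.

\paragraph{Part 1.}
In a tame round, $\|Z_k-Z_k^-\|\le\eta\ell+2/N\le2\eta\ell$. By \eqref{eq:K}, $K_k\ge e^{-1/(4n)}K_k^-\ge(1-1/n)K_k^-$.

\paragraph{Part 2.}
Let $\Phi_k=\sum_a\exp(X_k^a)$. In a tame round put $g_k=g(W_k,K_k)=X_k-X_{k-1}$. By convexity, then \eqref{eq:K} at $Z_k$, and then \eqref{eq:g},
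$$\Phi_k-\Phi_{k-1}\le\sum_a\exp(X_k^a)\,g_k^a=\sum_a\big(\exp(X_k^a)-\exp(Z_k^a)\big)g_k^a\le(e^{1/N}-1)\,\eta\ell\,\Phi_k\le\frac{\Phi_k}{2N}.$$
Thus $\Phi_N\le(1-\frac1{2N})^{-N}\Phi_0\le2\Phi_0\le\ell^{\ell+2}$, and every coordinate of $X_N$ is at most $\eta L$. For expert $0$ this is the required bound. For a cycle $C$, let $\beta$ be the largest $b^{sr}$ on its arcs. If $\beta=0$, then $G^C$ vanishes in tame rounds. Otherwise pad $C$ with loops to length $\ell$, which does not change $G^C$. The corresponding expert shows that the sum of $G^C$ over tame rounds is at most $L\beta\le Lb^C$.

\paragraph{Running time.}
The experts need not be listed (compare \cite{TW}). Every vector that occurs has the form $X^{\beta,C}=\sum_{(s,r)\in C}X_\beta^{sr}$. If we center the rows of each $W_k$ as in Lemma~\ref{lem:bounds} when computing $G^{sr}$, then $|X_\beta^{sr}|\le N$. Let $E_\beta^{sr}=\exp(X_\beta^{sr})$ if $b^{sr}\le\beta$, and $E_\beta^{sr}=0$ otherwise. Then
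$$\phi^{sr}=\sum_\beta\frac{\eta\ell}\beta\,E_\beta^{sr}\,\big((E_\beta)^{\ell-1}\big)^{rs},$$
where $(E_\beta)^{\ell-1}$ is a matrix power, and $K(X)$ is found by solving the linear system \eqref{eq:step}.

Round the exponentials to rationals of polynomial length, so that no coordinate of $X$ moves by more than $\xi=1/(4N)$. We then compute $K(\widetilde X)$ {\em exactly} at a point $\widetilde X$ within $\xi$ of $X$, so rounding never breaks market clearing. This gives $Z_k^-$. In the iteration $Z^{(0)}=X_{k-1}$, $Z^{(m+1)}=\Psi(\widetilde Z^{(m)})$, the steps $\delta_m=\|Z^{(m+1)}-Z^{(m)}\|$ satisfy $\delta_0\le1$ and $\delta_m\le(\delta_{m-1}+2\xi)/4$. Hence $\|\widetilde Z^{(m)}-\Psi(\widetilde Z^{(m)})\|\le4^{-m}+2\xi$, and we may take $Z_k=\widetilde Z^{(m)}$ for $m=\lceil\log_2N\rceil$.
\end{proof}

\section{Complementary lower bounds}

We now show that the loss in Theorem~\ref{thm:main} is necessary, even for downward-closed single-parameter problems.

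\subsection{The hard problems.}

There are agents $0,1,\dots,n$. An allocation gives agent $i$ an amount $x_i\ge0$, from a finite set containing all the amounts used below. Agent $0$ has value $4$ per unit. Agent $i\ge1$ has value $4+\sigma_i$ per unit, where $\bm\sigma\in\{-1,1\}^n$ is uniform.

A default allocation $\bm x^\circ$ is known, and its expected welfare is $SW^\circ=4\sum_ix_i^\circ$. An allocation is feasible if it is dominated coordinatewise by $\bm x^\circ$ or by an output of $\A$. As usual in the black-box model \cite{GLT,BHL}, the reduction must therefore return an allocation dominated by $\bm x^\circ$ or by an answer it has received.

\begin{theorem}\label{thm:lower}
Consider a reduction that turns every deterministic algorithm $\A$ for these problems into a BIC mechanism $\M$, and let $\epsilon>0$ be sufficiently small.
\begin{enumerate}
\item If always $SW^\M\ge SW^\A$, then for some algorithm it makes $2^{\Omega(n)}$ calls in expectation.
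\item If always $SW^\M\ge(1-\epsilon)SW^\A$, then for some algorithm with $n=O(\log^2(1/\epsilon))$ it makes at least $(1/\epsilon)^{1-O(1/\log\log(1/\epsilon))}$ calls in expectation.
\item Under the hypothesis of part 2, for some algorithm with $n=O(\log^2(1/\epsilon))$ it makes more than $1/(72\epsilon)$ calls with positive probability.
\end{enumerate}
\end{theorem}

We bound the welfare of $\M$ by a Lagrangian. For multipliers $\bm\mu\in[0,3]^n$, which may depend on $\A$, let
$$\Gamma(\bm\sigma,\bm x)=4\sum_{i=0}^n(x_i-x_i^\circ)+\sum_{i=1}^n(1+\mu_i)\,\sigma_i\,(x_i-x_i^\circ).$$
In a run on reports $\bm\sigma$, call an answer $\bm x$ {\em useful} if $\Gamma(\bm\sigma,\bm x)>0$.

\begin{lemma}\label{lem:lagrange}
Suppose $\Gamma\le B$ on all outputs of $\A$, where $B\ge0$. If $\M$ is BIC and receives a useful answer with probability $p$ under truthful reports, then $SW^\M\le SW^\circ+Bp$.
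\end{lemma}

\begin{proof}
Let $\bm x$ be the output of $\M$. Adding the two incentive constraints of agent $i$ gives $\E[\sigma_ix_i]\ge0$. Since $\E[\sigma_i]=0$, it follows that $SW^\M\le SW^\circ+\E[\Gamma(\bm\sigma,\bm x)]$. Each $x_i$ has a non-negative coefficient in $\Gamma$, and $\Gamma(\bm\sigma,\bm x^\circ)=0$. So $\Gamma(\bm\sigma,\bm x)$ is at most $B$, and it is at most $0$ unless a useful answer was received.
\end{proof}

In both constructions we draw a deterministic algorithm at random. Each profile $\bm\tau\in\{-1,1\}^n$ is {\em special} independently with probability $\rho$. On all other profiles the algorithm returns $\bm x^\circ$.

\subsection{Expected number of calls.}

\begin{proof}[Proof of parts 1 and 2]
Let $1\le m\le n/2$ and $\rho=72n\epsilon\le1$. The default allocation has $x_i^\circ=1$ for $i\ge1$ and $x_0^\circ=n+(n-m-\frac12)/4$. Draw a hidden set $H\subseteq[n]$ of size $m$ uniformly. On a special profile $\bm\tau$ the algorithm returns
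$$x_i=1+\tau_i\quad(i\in[n]\setminus H),\qquad x_i=1-\frac{\tau_i}{4m}\quad(i\in H),\qquad x_0=2n-\sum_{i=1}^nx_i.$$
At $\bm\tau$ itself, this beats the default by exactly $1/4$. So on average $SW^\A=SW^\circ+\rho/4\le9n$. The guarantee of the reduction then gives, on average,
\begin{equation}\label{eq:need}
SW^\M\ge SW^\circ+\rho/4-9n\epsilon=SW^\circ+\rho/8.
\end{equation}

Take $\mu_i=3$ on $H$ and $\mu_i=0$ elsewhere. Suppose a special $\bm\tau$ differs from $\bm\sigma$ in $a$ coordinates outside $H$ and in $c$ coordinates inside $H$. Its answer has
$$\Gamma=\frac12-2a+\frac{2c-m}m\le\frac32.$$
The answer is useful only if $a=0$ and $c>m/4$.

Let $Q$ be the set of profiles that the reduction queries, with the same reports and coins, when the algorithm always returns $\bm x^\circ$. Let $q=\E[|Q|]$. The pair $(\bm\sigma,Q)$ is independent of $H$ and of the special profiles. The real run agrees with this run until it first queries a special profile $\bm\tau$, so $\bm\tau\in Q$. If the real run receives a useful answer, then one of the following holds.
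\begin{itemize}
\item The answer to $\bm\tau$ is useful. Then $\bm\tau$ and $\bm\sigma$ differ in more than $m/4$ coordinates, all in $H$. For fixed $\bm\tau$ and $\bm\sigma$ this has probability at most $(m/n)^{m/4}$.
\item Some profile other than $\bm\tau$ is special and agrees with $\bm\sigma$ outside $H$. For fixed $\bm\tau$ and $\bm\sigma$ this has probability at most $2^m\rho$.
\end{itemize}
Both bounds hold conditionally on $\bm\tau$ being special. By a union bound over $Q$, a useful answer is received with probability at most $q\rho\,((m/n)^{m/4}+2^m\rho)$. Lemma~\ref{lem:lagrange} and \eqref{eq:need} now give
$$q\ge\frac1{12\,\big((m/n)^{m/4}+72\cdot2^mn\epsilon\big)}.$$

For part 1, a lossless reduction meets the guarantee for every $\epsilon>0$. Take $m=\lfloor n/2\rfloor$ and let $\epsilon\to0$ to get $q\ge2^{m/4}/12$.

For part 2, put $\lambda=\log_2(1/\epsilon)$, $m=\lceil4\lambda/\log_2\lambda\rceil$ and $n=m\lceil\lambda\rceil$. Then $(m/n)^{m/4}\le\epsilon$ and $2^mn=2^{O(\lambda/\log\lambda)}$, which gives the claim.
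\end{proof}

\subsection{Worst-case number of calls.}

For the sharper bound, we let each special answer reveal only a small part of the hidden information.

\begin{proof}[Proof of part 3]
Let $\rho=72\epsilon$, $m=\lceil c_0\ln(1/\epsilon)\rceil$ for a large constant $c_0$, and $n=300m^2$. Suppose the reduction never makes more than $q\le1/\rho$ calls. The default allocation gives $2m+m/16$ to agent $0$ and nothing to the others.

Draw hidden signs $\gamma_1,\dots,\gamma_n$ independently, each equal to $1$ with probability $3/4$. Each special profile $\bm\tau$ has its own independent uniform set $U\subseteq[n]$ of size $m$. Its answer is $x_i=1+\gamma_i\tau_i$ for $i\in U$, $x_i=0$ for the other $i\ge1$, and $x_0=2m-\sum_{i\ge1}x_i$. On average $SW^\A=SW^\circ+\rho m/4\le9m$. As in \eqref{eq:need}, on average $SW^\M\ge SW^\circ+\rho m/8$.

Take $\mu_i=2$ if $\gamma_i=-1$, and $\mu_i=0$ otherwise. Then $h_i=(1+\mu_i)\gamma_i\in\{1,-3\}$ has mean zero, and a special answer has
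$$\Gamma=-\frac m4+\sum_{i\in U}|h_i|\,\sigma_i+\sum_{i\in U}h_i\sigma_i\tau_i\le6m.$$
By Lemma~\ref{lem:lagrange}, a useful answer must be received with probability at least $\rho/48$.

Generate the algorithm lazily, as new profiles are queried. The probability of finding $m$ or more special profiles is at most $\binom qm\rho^m\le1/m!$. Consider a new special profile that is found after fewer than $m$ others. Call an index {\em old} if it lies in the set $U$ of an earlier special profile. At most $m^2=n/300$ indices are old. The answer is useful only if one of three events occurs.
\begin{itemize}
\item $\sum_{i\in U}|h_i|\sigma_i>m/8$. The signs $\sigma_i$ are uniform and independent of $\bm\gamma$ and $U$, so this has probability at most $e^{-m/1152}$ by Hoeffding's inequality. (Here we do not condition on the history.)
\item $U$ contains at least $k=\lceil m/48\rceil$ old indices. Given the history, this has probability at most $\binom mk300^{-k}\le2^{-m/48}$.
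\item The sum of $h_i\sigma_i\tau_i$ over the indices of $U$ that are not old exceeds $m/16$. Given $\bm\sigma$, $U$ and the history, including the earlier sets, these $h_i$ are independent with mean zero. So this has probability at most $e^{-m/2048}$ by Hoeffding's inequality.
\end{itemize}
Indeed, if none occurs then $\Gamma\le-m/4+m/8+m/16+m/16=0$. Each new profile is special with probability $\rho$, independently of everything else. So a useful answer is received with probability at most $1/m!+3q\rho\,e^{-m/2048}$. For large $c_0$ this is less than $\rho/48$, a contradiction.
\end{proof}

\section{Application in combinatorial auctions}

For combinatorial auctions, Bei and Huang modified an LP rounding algorithm to control its variance, and obtained an $\epsilon v_{max}$-BIC mechanism. Theorem~\ref{thm:main} needs no such modification. Feige \cite{Fei} gave polynomial-time algorithms with demand queries that achieve in expectation $\frac12$ of the optimal welfare for sub-additive agents, and $1-\frac1e$ for fractionally sub-additive agents. Applying the theorem to them gives the following.

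\begin{corollary}
Consider combinatorial auctions with value and demand queries and with explicitly given independent priors of finite support. There is an exactly BIC and IR mechanism that is $(\frac12-\epsilon)$-approximate for sub-additive agents, and one that is $(1-\frac1e-\epsilon)$-approximate for fractionally sub-additive agents. Both run in time polynomial in the input size and $1/\epsilon$.
\end{corollary}

\end{document}
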